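\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\SSS}{\mathsf{S}}
\newcommand{\AAA}{\mathsf{A}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\fix}{\operatorname{fix}}
\let\la=\lambda
\let\si=\sigma
\let\eps=\varepsilon

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{thml}{Theorem}
\renewcommand{\thethml}{\Alph{thml}}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Common zeros in symmetric groups]
{A short proof of the common-zero theorem for symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hung, Moret\'o, and Morotti showed that, for $n\geq 8$, two non-linear
irreducible characters of $\SSS_n$ vanish at a common element unless
their degrees are $n(n-3)/2$ and $(n-1)(n-2)/2$. We give a short proof
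that needs no character tables and no distinction between even and odd
$n$. It locates the common zero in one of five fixed conjugacy classes.
A brief additional argument recovers their refinement that, for
$n\geq 9$, the zero can be taken in $\AAA_n$.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Burnside, an irreducible character of a finite group
has a zero as soon as its degree exceeds $1$. Malle, Navarro, and
Olsson \cite{mno} proved that it even has a zero of prime-power order.
The characters of the symmetric group $\SSS_n$ have especially many
zeros, see \cite{Miller,PS}, and one may ask \emph{which pairs of them
vanish simultaneously somewhere}. Hung, Moret\'o, and Morotti
\cite{HMM} settled this question as follows.

\begin{thml}\label{main:A}
Suppose that $n\geq 8$ and that $\chi$ and $\psi$ are non-linear
irreducible characters of $\SSS_n$. There exists $\si\in\SSS_n$ with
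$\chi(\si)=\psi(\si)=0$ if and only if
\[
\{\chi(1),\psi(1)\}\neq\{n(n-3)/2,\ (n-1)(n-2)/2\}.
\]
\end{thml}

The proof in \cite{HMM} treats even and odd $n$ separately. For each
parity it lists all the characters that are non-zero on each of four
classes, and then examines how these lists overlap. The character
tables of $\SSS_8$, $\SSS_9$, and $\SSS_{10}$ are used for the small
cases.

Here we produce the common zero by one argument for all $n\geq 8$. It
uses two facts about character values: a character vanishes on a
permutation if some cycle length is not a hook length of its partition,
and $\chi^{(n-1,1)}$ vanishes on permutations with exactly one fixed
point. The idea is to test an $n$-cycle and an $(n-1)$-cycle first. If
neither is a common zero, then one partition is a hook and the other is
a hook with the node $(2,2)$ added, so their hook lengths can simply be
read off.

\begin{rem}
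The proof shows that $\si$ can always be chosen with one of the cycle
types
\begin{equation}\label{five}
(n),\quad (n-1,1),\quad (n-2,2),\quad (n-3,2,1),\quad (n-4,3,1).
\end{equation}
\end{rem}

The lists in \cite{HMM} involve even permutations only, and so they
also give the following refinement \cite[Theorem 3.2]{HMM}. It is not
needed for Theorem~\ref{main:A}, but it too can be obtained without
lists or character tables.

\begin{thml}\label{main:B}
For $n\geq 9$, two irreducible characters of $\SSS_n$ that vanish at a
common permutation vanish at a common even permutation.
\end{thml}

Several of our ingredients are known. Lewis, Morotti, Pacifici, Sanus,
and Tong-Viet \cite[Section 2]{LMPST} noted that a non-linear
irreducible character of $\SSS_n$ vanishes on the $n$-cycles or on the
$(n-1)$-cycles, and they also identified the partitions with hooks of
both lengths $n-1$ and $n-3$. Velmurugan \cite{Vel} showed that, for
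$n>6$, no other pair of classes has the former property. Neither paper
derives Theorem~\ref{main:A} from these observations. That the
exceptional pair has no common zero follows, as in \cite{HMM}, from a
congruence modulo $2$ (see \cite[p.~93]{James}). To recognize this pair
by its degrees, one needs the smallest character degrees of $\SSS_n$,
which go back to Rasala \cite{Rasala}. We prove what is required in
Lemma~\ref{degree}. Its inductive step is that of \cite{HMM}, but we
start at $n=7$, so that nine uses of the hook formula replace the
character tables.

Section~\ref{sec:hooks} records the hook lengths that we need.
Theorem~\ref{main:A} is proved in Section~\ref{sec:symmetric} and
Theorem~\ref{main:B} in Section~\ref{sec:alternating}.

\section{Hook lengths}\label{sec:hooks}

We write $\chi^\la$ for the irreducible character of $\SSS_n$ labeled
by $\la\vdash n$, and $H(\la)$ for the set of hook lengths of $\la$.
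These characters are integer-valued, and the linear ones are labeled by
$(n)$ and $(1^n)$. Conjugating $\la$ multiplies $\chi^\la$ by $\sgn$,
so it does not affect the zeros, the degree, or $H(\la)$. We use the
following textbook results, see \cite[Chapter 2]{jk}.

\begin{itemize}
\item \emph{The hook formula.} The degree $\chi^\la(1)$ is $n!$ divided
by the product of the hook lengths of all nodes of $\la$.
\item \emph{The branching rule.} We have
$\chi^\la(1)=\sum_\nu\chi^\nu(1)$, where $\nu$ runs over the partitions
obtained from $\la$ by removing one node.
\item \emph{Young's rule.} For $n\geq 4$, the permutation characters on
points and on ordered pairs of distinct points are $1+\chi^{(n-1,1)}$
and $1+2\chi^{(n-1,1)}+\chi^{(n-2,2)}+\chi^{(n-2,1^2)}$.
\item \emph{The Murnaghan--Nakayama formula.} If deleting a $t$-cycle
from $\si$ leaves $\tau\in\SSS_{n-t}$, then
$\chi^\la(\si)=\sum\pm\chi^\nu(\tau)$. There is one term for each node
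of $\la$ of hook length $t$, and $\nu$ is obtained by removing the
corresponding rim hook.
\end{itemize}

In particular,
\begin{equation}\label{van}
\chi^\la(\si)=0\quad\text{if $\si$ has a cycle whose length is not in
$H(\la)$.}
\end{equation}

\begin{lem}\label{hooks}
Let $n\geq 8$ and let $\la\vdash n$ be different from $(n)$ and
$(1^n)$.
\begin{enumerate}[\rm(i)]
\item If $n\in H(\la)$ then, up to conjugation, $\la=(n-a,1^a)$ with
$1\leq a\leq (n-1)/2$, and
\[
H(\la)=\{1,\dots,n-a-1\}\cup\{n\}.
\]
\item If $n-1\in H(\la)$ then, up to conjugation,
$\la=(n-b,2,1^{b-2})$ with $2\leq b\leq n/2$, and
\[
H(\la)=\{1,\dots,n-b-2\}\cup\{b,\,n-b,\,n-1\}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The diagram of $\la$ contains $(1,1)$, $(1,2)$, and $(2,1)$. A hook not
based at $(1,1)$ misses at least two of these nodes, so a hook of
length $n$ or $n-1$ is based at $(1,1)$. In case (i) it is the whole
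diagram. In case (ii) it misses exactly one node, which must be
$(2,2)$. Taking the first row at least as long as the first column, we
get the stated shapes.

In (i), the other hook lengths are $1,\dots,n-a-1$ in the first row and
$1,\dots,a$ in the first column. In (ii), the nodes $(1,1)$, $(1,2)$,
$(2,1)$, $(2,2)$ have hook lengths $n-1$, $n-b$, $b$, $1$. The rest of
the first row gives $1,\dots,n-b-2$, and the rest of the first column
gives $1,\dots,b-2$.
\end{proof}

\section{Symmetric groups}\label{sec:symmetric}

We begin the proof of Theorem~\ref{main:A} with the existence of common
zeros.

\begin{pro}\label{exist}
Let $n\geq 8$ and let $\chi^\la$ and $\chi^\mu$ be non-linear
characters of $\SSS_n$ with no common zero of any of the types
\eqref{five}. Then, up to interchanging the two partitions and
conjugating either of them, $\la=(n-2,1^2)$ and $\mu=(n-2,2)$.
\end{pro}

\begin{proof}
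By \eqref{van},
\begin{equation}\label{cover}
\{n,\,n-1,\,n-2,\,n-3\}\subseteq H(\la)\cup H(\mu).
\end{equation}
Say $n\in H(\la)$. By Lemma~\ref{hooks}(i), $n-1\notin H(\la)$, and so
$n-1\in H(\mu)$. We may therefore write $\la=(n-a,1^a)$ and
$\mu=(n-b,2,1^{b-2})$ as in that lemma. Since $b\leq n/2<n-3$, the set
$H(\mu)$ contains $n-2$ only if $b=2$, and contains $n-3$ only if
$b=3$.

Suppose that $a=1$. Then $\chi^\la$ is the number of fixed points minus
one, so it vanishes on the types $(n-3,2,1)$ and $(n-4,3,1)$. Hence
$\chi^\mu$ vanishes on neither, and $H(\mu)$ contains $n-3$ and $n-4$.
The first of these forces $b=3$. But then
$H(\mu)=\{1,\dots,n-5\}\cup\{3,n-3,n-1\}$, which does not contain $n-4$
because $n\geq 8$.

Thus $a\geq 2$. Now $n-2\notin H(\la)$, so $n-2\in H(\mu)$ and $b=2$.
In turn $n-3\notin H(\mu)$, so $n-3\in H(\la)$ and $a=2$.
\end{proof}

It remains to recognize these two partitions by their degrees. Put
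$d_n:=n(n-3)/2$, so that $d_n+1=(n-1)(n-2)/2$. Define the \emph{depth}
of $\la\vdash n$ to be $n-\max(\la_1,\la_1')$, where $\la'$ is the
conjugate of $\la$. For $n\geq 7$, the partitions of depth at most $2$
are, up to conjugation,
\begin{equation}\label{small}
(n),\ (n-1,1),\ (n-2,2),\ (n-2,1^2),\quad\text{of degrees}\quad
1,\ n-1,\ d_n,\ d_n+1.
\end{equation}

\begin{lem}\label{degree}
Let $n\geq 7$ and let $\la\vdash n$ have depth at least $3$. Then
$\chi^\la(1)>d_n+1$, unless $\la$ or $\la'$ is $(4,3)$ or $(4^2)$, in
which case $\chi^\la(1)=14$.
\end{lem}

\begin{proof}
The hook formula gives the following values.
\[
\setlength{\arraycolsep}{3.5pt}
\begin{array}{c|cccc|c|ccc|c}
\la&(4,3)&(4,2,1)&(4,1^3)&(3^2,1)&(4^2)&(5,4)&(4^2,1)&(3^3)&(5^2)\\
\hline
\chi^\la(1)&14&35&20&21&14&42&84&42&42\\
d_n+1&15&15&15&15&21&28&28&28&36
\end{array}
\]
Up to conjugation, these settle $n=7$, the rectangles with $n\leq 10$,
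and the partitions of $9$ containing $(4^2)$. For any other $\la$ we
use induction on $n$. By the inductive hypothesis, \eqref{small}, and
$d_7=14$, we have $\chi^\nu(1)\geq d_k$ whenever $7\leq k<n$ and
$\nu\vdash k$ has depth at least $2$ and is not $(4^2)$ or $(2^4)$.

If $\la$ is not a rectangle, it has at least two removable nodes, and
so it contains two such partitions of $n-1$. The branching rule gives
\[
\chi^\la(1)\geq 2d_{n-1}=(n-1)(n-4)>d_n+1.
\]
If $\la$ is a rectangle, then $n\geq 11$ and both sides lie between $2$
and $n/2\leq n-4$. Removing two nodes from the end of the last row, or
from the end of the last column, gives two such partitions of $n-2$.
Applying the branching rule twice, we get
\[
\chi^\la(1)\geq 2d_{n-2}=(n-2)(n-5)>d_n+1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:A}]
If $\{\chi(1),\psi(1)\}\neq\{d_n,d_n+1\}$, then
Proposition~\ref{exist} and \eqref{small} give a common zero of one of
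the types \eqref{five}.

Now let $\{\chi(1),\psi(1)\}=\{d_n,d_n+1\}$. As $d_n>\max(14,n-1)$,
Lemma~\ref{degree} and \eqref{small} show that the two characters are
$\chi^{(n-2,2)}$ and $\chi^{(n-2,1^2)}$, each up to a factor $\sgn$. If
$\si\in\SSS_n$ has $f$ fixed points, then by Young's rule
\[
\chi^{(n-2,2)}(\si)+\chi^{(n-2,1^2)}(\si)=f(f-1)-2(f-1)-1.
\]
This number is odd, so $\si$ is not a common zero.
\end{proof}

\section{Common zeros in the alternating group}\label{sec:alternating}

Only one of an $n$-cycle and an $(n-1)$-cycle is even. To prove
Theorem~\ref{main:B}, we replace the odd one by the permutations
obtained by splitting it into two cycles.

\begin{lem}\label{two}
Let $\eps\in\{0,1\}$ and $m=n-\eps\geq 2$, and let $\la\vdash n$ satisfy
$m\notin H(\la)$. Then $\chi^\la$ is non-zero on at most two of the
types $(r,s,1^\eps)$ with $r\geq s\geq 1$ and $r+s=m$. If $\eps=1$ and
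$\la$ is a hook, then it is non-zero on at most one of them.
\end{lem}

\begin{proof}
For a partition $\nu$ with at most $n$ parts, let
$X(\nu):=\{\nu_i+n-i\mid 1\leq i\leq n\}$. Removing a rim hook of
length $t$ is the same as replacing some $x\in X(\nu)$ by a
non-negative integer $x-t\notin X(\nu)$, see \cite[\S 2.7]{jk}. Put
$X:=X(\la)$ and $Y:=X((1^\eps))$. These sets have the same size, and
the sum of $X$ exceeds that of $Y$ by $m$. As $m\notin H(\la)$, it
follows that $|X\setminus Y|=|Y\setminus X|\geq 2$.

Suppose that $\chi^\la$ is non-zero on $(r,s,1^\eps)$. By the
Murnaghan--Nakayama formula, $Y$ arises from $X$ by two replacements
$x\mapsto x-r$ and $y\mapsto y-s$. Hence $X\setminus Y=\{x,y\}$ and
$Y\setminus X=\{x-r,y-s\}$. So $\{r,s\}$ is determined by a bijection
from $X\setminus Y$ to $Y\setminus X$, and there are only two such
bijections.

Suppose further that $\eps=1$ and $\la=(n-a,1^a)$. Removing a rim hook
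of length $r$ shortens the arm or the leg and leaves a hook partition
of $s+1$. This partition has a hook of length $s$ only if it is a row
or a column. Thus the whole leg or the whole arm was removed, and
$\{r,s\}=\{a,n-1-a\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:B}]
Let $\chi^\la$ and $\chi^\mu$ be non-linear with no common zero in
$\AAA_n$. We show that the conclusion of Proposition~\ref{exist} holds,
so that by Theorem~\ref{main:A} there is no common zero at all. The
proof of that proposition used the absence of common zeros only to
obtain \eqref{cover} and to exclude $a=1$. We redo these two steps with
even permutations.

Choose $\eps\in\{0,1\}$ so that $m=n-\eps$ is even. Every $t\leq n$
other than $m$ is a cycle length of some even permutation, and so lies
in $H(\la)\cup H(\mu)$ by \eqref{van}. Suppose that $m$ does not. The
$m/2$ types $(r,s,1^\eps)$ of Lemma~\ref{two} are even, so on each of
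them one of the two characters is non-zero. Hence $m/2\leq 2+2$, which
forces $n=9$ and $\eps=1$. But then $9\in H(\la)\cup H(\mu)$, so one of
the partitions is a hook and the lemma gives $4\leq 1+2$. This
contradiction proves \eqref{cover}.

Next suppose that $a=1$, so that $\la=(n-1,1)$ and
$\mu=(n-b,2,1^{b-2})$ with $2\leq b\leq n/2$. If $n$ is odd, the types
$(n-3,2,1)$ and $(n-4,3,1)$ are even and the earlier argument applies.
If $n$ is even, then $n\geq 10$ and we use, as in \cite{HMM}, the even
types $(n-5,2^2,1)$ and $(n-6,3,2,1)$. Both are zeros of $\chi^\la$, so
it is enough to see that one is a zero of $\chi^\mu$.

If $\{b,n-b\}=\{6,n-6\}$, then $n-5$ is odd and larger than $n-b-2$. So
$n-5\notin H(\mu)$, and $\chi^\mu$ vanishes on $(n-5,2^2,1)$. Otherwise
$n-6\notin\{n-1,n-b,b,1\}$, so a node of $\mu$ of hook length $n-6$
lies outside the upper left $2\times 2$ square. Removing its rim hook
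leaves $(4,2)$, $(2^2,1^2)$, or $(3,2,1)$. The first two have no hook
of length $3$ and the last has no hook of length $2$. By \eqref{van}
and the Murnaghan--Nakayama formula, $\chi^\mu$ vanishes on
$(n-6,3,2,1)$. This excludes $a=1$ and completes the proof.
\end{proof}

\end{document}
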